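\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\title{Optimal hyperstability for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree with $d$ edges and maximum degree at most $\Delta$. We show that from any $n$-vertex graph with no copy of $T$ one can delete $O(dn/(\log_\Delta d)^2)$ edges so that every remaining component has a vertex cover of order at most $d$. Throughout the range $3\le\Delta\le d$, the number of deleted edges is best possible up to an absolute constant, even if much larger covers are allowed.

For $\Delta=2$, and for graphs without long cycles, we show that the right number is $\Theta(\sqrt d\,n)$. These are the optimal quantitative forms of the hyperstability theorems of Pokrovskiy and of Christoph, M\"uyesser and Wigderson.
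\end{abstract}

\section{Introduction}
Extremal graph theory asks how many edges an $n$-vertex graph can have without containing a given graph, and what the graphs avoiding it look like. For a tree $T$ with $d$ edges, Erd\H{o}s and S\'os conjectured that the answer to the first question is at most $(d-1)n/2$, the number attained by disjoint copies of $K_d$. After a long sequence of partial results, including the dense case by Reed and Stein~\cite{RS}, the conjecture was proved in 2026 by GPT-6 Astra. See Riordan and Scott~\cite{RiS} for a short proof and a description of the extremal graphs.

This paper is about the second question. Stability theorems usually describe only graphs with almost the maximum number of edges. Pokrovskiy discovered that for bounded degree trees there is a structure theorem at every positive fraction of the maximum, and he called this \emph{hyperstability}. A \emph{cover} of a graph is a set of vertices meeting all of its edges.

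\begin{theorem}[Pokrovskiy~\cite{P}]\label{thm:P}
Fix $\Delta$ and $\varepsilon>0$, and let $T$ be a $d$-edge tree with $\Delta(T)\le\Delta$, where $d$ is sufficiently large. Every $T$-free graph $G$ with $e(G)\ge\varepsilon d|G|$ can be turned, by deleting at most $\varepsilon e(G)$ edges, into a graph whose components have covers of order at most $3d$.
\end{theorem}

The theorem reduces problems about sparse host graphs to problems about dense ones, and is used in this way in~\cite{P} and~\cite{DPRS}. Pokrovskiy also lowers $3d$ to $(1+\varepsilon)d$, at the price of a tower-type bound on $d$, and asks how large $\Delta$ may be. Christoph, M\"uyesser and Wigderson~\cite{CMW} proved an analogue for cycles: if an $n$-vertex graph has no cycle of length at least $d$, then deleting $o(dn)$ edges leaves components with covers of order at most $d$.

We determine how many edges have to be deleted. Call a graph \emph{$M$-covered} if each of its components has a cover of order at most $M$.

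\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following hold for all $3\le\Delta\le d$.
\begin{enumerate}[(i)]
\item Let $T$ be a $d$-edge tree with $\Delta(T)\le\Delta$. Every $T$-free graph $G$ can be made $d$-covered by deleting at most
\[
C\Big(\frac{\log\Delta}{\log d}\Big)^2d|G|
\]
edges.
\item If $d\ge100$, there is such a tree $T$ with the following property. For every $M$, some $T$-free graph $G$ cannot be made $M$-covered by deleting fewer than $c(\log\Delta/\log d)^2d|G|$ edges.
\end{enumerate}
\end{theorem}

The order of the covers is also asymptotically optimal. As noted in~\cite{P}, disjoint copies of $K_d$ need covers of order $(1-o(1))d$ after any $o(d|G|)$ edges are deleted.

In the language of Theorem~\ref{thm:P}, part (i) says that $d\ge\Delta^{\sqrt C/\varepsilon}$ is large enough, with $d$ in place of $3d$. The examples for (ii) show that Theorem~\ref{thm:P} fails when $\Delta\ge3$ and $\max(\Delta,100)\le d<\Delta^{1/(270\varepsilon)}$. So the largest admissible maximum degree is $d^{\Theta(\varepsilon)}$.

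The remaining case $\Delta=2$ has a different answer. A graph with no $d$-edge path has no cycle longer than $d$, so the next theorem settles this case. It also gives the optimal error term in the theorem of~\cite{CMW}.

\begin{theorem}\label{thm:cycles}
Let $d\ge2$. Every graph $G$ with no cycle longer than $d$ can be made $d$-covered by deleting at most $7\sqrt d\,|G|$ edges. For $d\ge100$ and every $M$, some graph $G$ with no $d$-edge path cannot be made $M$-covered by deleting fewer than $\sqrt d\,|G|/5$ edges.
\end{theorem}

We deduce Theorem~\ref{thm:main}(i) from a statement in which the degree bound is replaced by a bound on the balls of $T$.

\begin{theorem}\label{thm:balls}
There is an absolute constant $C'$ such that the following holds for all positive integers $r,d$. Let $T$ be a $d$-edge tree in which every ball of radius $r$ has at most $d/r^{300}$ vertices. Then every $T$-free graph $G$ can be made $d$-covered by deleting at most $C'd|G|/r^2$ edges.
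\end{theorem}

We have not tried to optimize the exponent $300$. The exponent $2$ is sharp.

\subsection{Application: finding a dense subgraph}
The following illustrates the passage from sparse to dense graphs. It is meaningful for average degrees down to order $d/(\log_\Delta d)^2$.

\begin{theorem}
Let $3\le\Delta\le d$ and $a\ge0$, and let $e(G)>(a+Cd/(\log_\Delta d)^2)|G|$. Then $G$ contains every $d$-edge tree of maximum degree at most $\Delta$, or has a subgraph on at most $2d$ vertices with average degree greater than $a$.
\end{theorem}
\begin{proof}
Suppose neither holds. By Theorem~\ref{thm:main}, $G$ has a connected subgraph $J$ with $e(J)>a|J|$ and a cover of order at most $d$. Then $|J|>2d$, so $J$ has a cover $D$ of order exactly $d$. Split $V(J)\setminus D$ into at most $|J|/d$ sets of order at most $d$. Each of them spans at most $ad$ edges together with $D$. Hence $e(J)\le a|J|$, a contradiction.
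\end{proof}

\section{Proof overview}\label{sec:overview}
In Sections~\ref{sec:overview}--\ref{sec:proof} and the appendix, $r$ is larger than a suitable absolute constant and $T$ is as in Theorem~\ref{thm:balls}. We write
\[
d_j:=d/r^j .
\]
Thus $d\ge r^{300}$, $\Delta(T)\le d_{300}$ and $d_{150}\ge\sqrt d$. Our budget is $O(d_2)$ deleted edges per vertex.

To see where $d_2$ comes from, blow up a long cycle into classes of order $m$. A ball of radius $r$ has about $2rm$ vertices, so it is too small to hold $d$ vertices when $m$ is below about $d/r$. Cutting the cycle into arcs of $d$ vertices costs $m^2/d$ edges per vertex, which is then $O(d_2)$.

We embed $T$ in small pieces. Each piece starts with a journey of at most $r$ steps through a reserved set $Z$, and is finished greedily in a subgraph of large minimum degree. Since the balls of $T$ are small, the journeys use very few vertices.

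\begin{definition}
A \emph{room} in $G$ is a nonempty set $R$ with $\delta(G[R])\ge d_{19}$.

For $S,Z\subseteq V(G)$, a vertex \emph{reaches $S$ in one step through $Z$} if it has at least $d_{240}$ neighbours in $S$. For $\ell\ge2$, it \emph{reaches $S$ in $\ell$ steps through $Z$} if it does so in $\ell-1$ steps, or if it has at least $d_{240}$ neighbours in $Z$ which do so in $\ell-1$ steps.
\end{definition}

Reaching is preserved by enlarging $S$ or $Z$. By induction on $\ell$, journeys can be concatenated: if $v$ reaches $S\subseteq Z$ in $\ell$ steps and every vertex of $S$ reaches $S'$ in $\ell'$ steps, then $v$ reaches $S'$ in $\ell+\ell'$ steps, all through $Z$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:embed}
A graph $G$ contains $T$ if one of the following holds.
\begin{enumerate}[(i)]
\item $G$ has a nonempty subgraph $F$ with $e(F)\ge d_2|F|$ in which every set of at most $3d$ vertices spans fewer than $d^2/r^8$ edges.
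\item There are vertex sets $Z$ and $\emptyset\ne W_0\subseteq\dots\subseteq W_N$, where $N=3r^{19}$, with the following property. For all $j<N$, all $v\in W_j$ and all $U\subseteq V(G)$ with $|U|\le d$, the vertex $v$ reaches some room $R\subseteq W_{j+1}\setminus(Z\cup U)$ in $r$ steps through $Z\cap W_{j+1}$.
\end{enumerate}
\end{lemma}

The proof of Theorem~\ref{thm:balls} has three stages. First, part (i) lets us divide almost all edges of a $T$-free graph into dense \emph{cells}, each of which can be crossed in six steps. Part (ii) then shows that, after a few more deletions, cells which meet at all have a large intersection.

Second, a path in the remaining graph can now be followed by a journey whose length is larger by only a constant factor. So in each ball of radius about $r/30$, the hypothesis of (ii) must fail for some set $U$ of order at most $d$. This $U$ is an approximate cover of the ball.

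Third, we cut the graph into subsets of balls. The usual ball-growing argument (see~\cite{LR}) would lose a factor $\log r$. We avoid this by choosing the radius according to the local growth of $U$. Radii adapted to local growth are familiar from metric decompositions, see for example~\cite{ABN}.

The first stage owes much to earlier work. The separate treatment of nowhere-dense graphs and of dense spots with small overlaps comes from the sparse decomposition of Ajtai, Koml\'os, Simonovits and Szemer\'edi, as developed in~\cite{HKP}, and from~\cite{P}. Our cells resemble the clumps of~\cite{P}, and the deletion process in Lemma~\ref{lem:links} follows the ordering of clumps there. The main difference is that we never merge cells. We keep track of the distances between them instead, which is what makes a sharp bound possible.

\section{Preliminaries}
The \emph{ball} $B(x,t)$ is the set of vertices at distance at most $t$ from $x$, where $t$ need not be an integer. We write $G-U$ for $G$ with the vertices of $U$ deleted, and $\partial X$ for the number of edges with exactly one end in $X$.

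\subsection{Basic results}
Repeatedly deleting vertices of small degree shows that a nonempty graph with $e(F)\ge x|F|$ has a subgraph of minimum degree at least $x$. A graph of minimum degree at least $d$ contains every $d$-edge tree, by greedy embedding. So a $T$-free graph can be ordered with fewer than $d$ later neighbours at each vertex, which gives the following.

\begin{fact}\label{fact:orient}
A $T$-free graph $G$ has an orientation with all out-degrees at most $d$. In particular $e(G)\le d|G|$.
\end{fact}

\begin{fact}\label{fact:count}
Let $|P|\ge d_{153}$ and $|X|\le3d$, and suppose that every vertex of $P$ has at least $d_{81}$ neighbours in $X$. Then at least $d_{82}$ vertices of $X$ have at least $d_{240}$ neighbours in $P$.
\end{fact}
\begin{proof}
If there are $x$ such vertices, then $|P|d_{81}\le x|P|+3d\cdot d_{240}\le x|P|+|P|d_{81}/2$.
\end{proof}

\subsection{Random sets}
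Set $p:=r^{-20}$. Given $Z\subseteq V(G)$, call a set $X$ \emph{typical} if $0.95p|X|\le|X\cap Z|\le1.05p|X|$. A \emph{random} $Z$ contains each vertex independently with probability $p$.

\begin{fact}\label{fact:chernoff}
For random $Z$, a fixed set $X$ with $|X|\ge d_{130}$ fails to be typical with probability at most $\exp(-d^{1/3})$.
\end{fact}
\begin{proof}
Chernoff's inequality gives the bound $2\exp(-p|X|/1200)$, and $p|X|\ge d_{150}\ge\sqrt d$.
\end{proof}

\section{Cells}
In this section and the next, $G$ is an $n$-vertex $T$-free graph, oriented as in Fact~\ref{fact:orient}. Degrees and distances refer to the underlying undirected graph.

\begin{definition}
A \emph{centre} in $F\subseteq G$ consists of disjoint sets $A,Y$ of order at most $3d$, with $|A|\ge d_9$, together with all edges of $F$ directed from $Y$ to $A$. We require the following in this bipartite graph.
\begin{itemize}
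\item[(A)] Every $a\in A$ has at least $8|A|/9$ friends in $A$. Here $a$ and $a'$, possibly equal, are \emph{friends} if they have at least $d_{17}$ common neighbours.
\item[(Y)] Every $y\in Y$ has at least $d_{18}$ neighbours.
\end{itemize}
\end{definition}

By (A), the vertices of $A$ have degree at least $d_{17}$ in the centre. We find centres by dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lem:centre}
Every $F\subseteq G$ with $e(F)\ge d_2n$ contains a centre.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:embed}(i), some set of at most $3d$ vertices spans at least $d^2/r^8$ edges of $F$. Splitting it at random gives disjoint sets $X,Y_0$ with at least $d^2/(4r^8)$ edges directed from $Y_0$ to $X$. Consider only these edges, and add isolated vertices so that $|Y_0|=3d$.

Call an ordered pair in $X^2$ \emph{poor} if it has fewer than $2d_{17}$ common neighbours. Let $A_0$ be the neighbourhood of a uniformly random vertex of $Y_0$, and let $b$ be the number of poor pairs in $A_0^2$. Then $\mathbb E|A_0|^2\ge d^2/(144r^{16})$ and $\mathbb Eb\le6d^2/r^{17}$. So we can fix an outcome with
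\[
|A_0|^2-200b\ge d^2/r^{17}.
\]

Start with $(A,Y)=(A_0,Y_0)$ and define friends using the current $Y$. For as long as possible, delete a vertex of $Y$ with fewer than $d_{18}$ neighbours in $A$, or a vertex of $A$ with more than $|A_0|/10$ non-friends in $A$. Call an ordered pair \emph{lost} if at some time its vertices are both in $A$ and are not friends.

A lost pair which is not poor had at least $d_{17}$ common neighbours deleted while its vertices were in $A$. Each deletion from $Y$ affects at most $d_{18}^2$ pairs of the current $A$. So the number of lost pairs is at most
\[
b+3d\cdot d_{18}^2/d_{17}=b+3d^2/r^{19}\le|A_0|^2/100.
\]
Every vertex deleted from $A$ is the first vertex of more than $|A_0|/10$ lost pairs. Hence at the end $|A|\ge0.9|A_0|\ge d_9$, and each vertex of $A$ has at most $|A_0|/10\le|A|/9$ non-friends. Condition (Y) holds because the process stopped.
\end{proof}

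We now construct the cells. Start with $F=G$. While $e(F)\ge d_2n$, choose a centre $(A,Y)$ in $F$. Let $Y^+\supseteq Y$ be the set of all vertices with at least $d_{60}$ out-neighbours in $A$ in the current $F$. The new \emph{cell} $K$ has vertex set $A\cup Y^+$ and consists of all edges of $F$ directed from $Y^+$ to $A$. Remove these edges from $F$ and continue. We write $A(K),Y(K),Y^+(K)$ for the three sets.

The cells are edge-disjoint and contain all but at most $d_2n$ edges of $G$. Since out-degrees are at most $d$, each vertex lies in $Y(K)$ for at most $r^{18}$ cells and in $Y^+(K)$ for at most $r^{60}$ cells. Also $|A(K)|$ and $|Y^+(K)|$ are both at most $e(K)/d_{60}$, so
\begin{equation}\label{eq:sizes}
\sum_K|K|\le2r^{60}n.
\end{equation}

Say that a set $U$ \emph{spoils} $K$ if $|U\cap A(K)|\ge d_{20}$ or $|U\cap Y(K)|\ge d_{20}$.

\begin{lemma}\label{lem:spoil}
A set $U$ with $|U|\le d$ spoils at most $r^{39}$ cells.
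\end{lemma}
\begin{proof}
At most $r^{18}d/d_{20}=r^{38}$ cells have $|U\cap Y(K)|\ge d_{20}$.

Suppose $K$ was constructed before $K'$. Once $K$ has been removed, every vertex has fewer than $d_{60}$ out-neighbours in $A(K)$ in $F$. Counting the edges of the centre of $K'$ which enter $A(K)$ gives $|A(K)\cap A(K')|\le3d\cdot d_{60}/d_{17}=3d_{43}$. If $2r^{20}$ cells had $|U\cap A(K)|\ge d_{20}$, then inclusion--exclusion would give
\[
|U|\ge2r^{20}d_{20}-2r^{40}\cdot3d_{43}=2d-6d_3>d.
\]
So $U$ spoils at most $r^{38}+2r^{20}\le r^{39}$ cells.
\end{proof}

The cells were chosen without reference to $Z$. Given $Z$, call a cell $K$ \emph{sound} if the following sets in its centre $(A,Y)$ are typical: $A$, $Y$, the set of friends of each $a\in A$, the common neighbourhood of each pair of friends, and the neighbourhood of each $y\in Y$. There are at most $10d^2$ of these sets, and Fact~\ref{fact:chernoff} applies to each. Define
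\[
V^*(K):=A(K)\cup\{y\in Y^+(K):\text{ the out-neighbourhood of $y$ in $K$ is typical}\}.
\]
If $K$ is sound, then $V^*(K)$ contains its centre.

\begin{lemma}\label{lem:route}
Let $K$ be a sound cell.
\begin{enumerate}[(i)]
\item If $U$ does not spoil $K$, then deleting $U\cup Z$ from the centre of $K$ leaves a nonempty graph of minimum degree at least $d_{19}$.
\item Every vertex of $V^*(K)$ reaches every $S\subseteq V^*(K)$ with $|S|\ge d_{151}$ in six steps through $Z\cap V^*(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The centre has minimum degree at least $d_{18}$, and we delete at most $9d_{20}$ of its vertices.

(ii) Let $(A,Y)$ be the centre and put $A':=A\cap Z$. By soundness and (A), we have $|A'|\ge d_{30}$, and every $a\in A$ has at least $3|A'|/4$ friends in $A'$. Every vertex of $V^*(K)\setminus A$ has at least $0.95d_{80}\ge d_{81}$ neighbours in $A'$.

If $a\in A$ has at least $d_{153}$ friends in a set $P\subseteq A$, then $a$ reaches $P$ in two steps. Indeed, each of these friends has at least $0.95d_{37}$ neighbours in $N(a)\cap Y\cap Z$, so Fact~\ref{fact:count} applies.

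Next, let $S_1\subseteq A$ have order at least $d_{152}$. Let $S_2$ be the set of vertices of $A'$ with at least $|S_1|/4$ friends in $S_1$. Counting friendships gives
\[
\tfrac34|S_1||A'|\le|S_1||S_2|+\tfrac14|S_1||A'|,
\]
so $|S_2|\ge|A'|/2$. Hence every $a\in A$ has at least $|A'|/4$ friends in $S_2$. By the previous paragraph, used twice, every $a\in A$ reaches $S_1$ in four steps.

If $|S\cap A|\ge d_{152}$, take $S_1=S\cap A$. Otherwise apply Fact~\ref{fact:count} to $S\setminus A$ and $A'$. This gives a set $S_1\subseteq A'$ of order at least $d_{82}$ whose vertices reach $S$ in one step. In both cases every vertex of $A$ reaches $S$ in five steps. The other vertices of $V^*(K)$ reach $A'$ in one step.
\end{proof}

Call two distinct cells \emph{linked} if they share at least $d_{130}$ vertices.

\begin{lemma}\label{lem:links}
There is a spanning subgraph $G_1$ of $G$ with $e(G_1)\ge e(G)-2d_2n$ such that every edge of $G_1$ belongs to a cell, and any two edges of $G_1$ with a common vertex belong to equal or linked cells.
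\end{lemma}
\begin{proof}
Delete the edges lying in no cell, and let $\mathcal K$ be the family of all cells. An \emph{exit} of $K\in\mathcal K$ is a vertex of $K$ which lies in another cell of the current $\mathcal K$ that is not linked to $K$. While some $K\in\mathcal K$ has fewer than $d_{63}$ exits, delete the edges of $K$ at its exits and remove $K$ from $\mathcal K$. By~\eqref{eq:sizes}, this deletes at most $2r^{60}d_{63}n\le d_2n$ edges.

Suppose that $\mathcal K$ becomes empty. Consider surviving edges of distinct cells $K,K'$ at a vertex $v$, with $K$ removed first. Then $v$ was not an exit of $K$, so $K$ and $K'$ are linked, as required.

Suppose instead that the process stops with $\mathcal K\ne\emptyset$. We find a copy of $T$. For each $K\in\mathcal K$ fix a set $X(K)$ of $\lceil d_{63}\rceil$ exits. For each $x\in X(K)$ fix another cell $K^x\in\mathcal K$ which contains $x$ and is not linked to $K$. Let $\mathcal K_0$ consist of one cell of $\mathcal K$, and put
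\[
\mathcal K_{j+1}:=\mathcal K_j\cup\{K^x:K\in\mathcal K_j,\ x\in X(K)\}.
\]
With $N=3r^{19}$ we have $|\mathcal K_N|\le d^N$.

Choose $Z$ so that, for all $K\in\mathcal K_N$, the cell $K$ is sound, $X(K)$ is typical, and every $x\in X(K)$ lies in $V^*(K)\cap V^*(K^x)$. This asks for at most $d^{N+3}$ sets to be typical. Since $N+3\le4d^{1/15}$, such a $Z$ exists by Fact~\ref{fact:chernoff}. Put $W_j:=\bigcup_{K\in\mathcal K_j}V^*(K)$.

Let $j<N$, $K\in\mathcal K_j$, $v\in V^*(K)$ and $|U|\le d$. Let $S$ be the set of $x\in X(K)\cap Z$ for which $U$ does not spoil $K^x$. Any one cell equals $K^x$ for fewer than $d_{130}$ vertices $x$. So Lemma~\ref{lem:spoil} gives
\[
|S|\ge0.95d_{83}-r^{39}d_{130}\ge d_{151}.
\]
Let $R$ consist of the vertices outside $U\cup Z$ in the centres of the cells $K^x$ with $x\in S$. By Lemma~\ref{lem:route}, $R$ is a room, $v$ reaches $S$ in six steps, and each $x\in S$ reaches $R$ in six steps, all through $Z\cap W_{j+1}$. Now Lemma~\ref{lem:embed}(ii) gives a copy of $T$, a contradiction.
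\end{proof}

\section{Proof of theorem}\label{sec:proof}
Set $\rho:=\lfloor r/30\rfloor$. Call a graph $H$ \emph{locally covered} if every ball $X$ of radius $\rho$ in $H$ satisfies the following.
\begin{itemize}
\item[(L1)] There is a set $U$ with $|U|\le d$ such that every subgraph $J$ of $H[X]-U$ has $e(J)\le d_2|J|$.
\item[(L2)] $H[X]$ has a cover of order at most $r^{40}d$.
\end{itemize}
Subgraphs of locally covered graphs are locally covered.

\begin{lemma}\label{lem:local}
$G$ has a locally covered spanning subgraph $G_2$ with $e(G_2)\ge e(G)-3d_2n$.
\end{lemma}
\begin{proof}
Take $G_1$ from Lemma~\ref{lem:links}. For each non-isolated vertex $v$ of $G_1$, fix a cell $K_v$ containing an edge of $G_1$ at $v$. For each linked pair $K,K'$ fix a set $L(K,K')$ of $\lceil d_{130}\rceil$ common vertices. Now choose a new random set $Z$. Call the link between $K$ and $K'$ \emph{sound} if both cells are sound and $L(K,K')$ is a typical subset of $V^*(K)\cap V^*(K')$.

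Let $uw$ be an edge of $G_1$ in the cell $K$. Each of $K_u,K_w$ is equal or linked to $K$. Keep $uw$ in $G_2$ if $K$ is sound, $u,w\in V^*(K)\setminus Z$, and each of $K_u,K_w$ equals $K$ or is joined to it by a sound link. This fails with probability at most $2p+d^3\exp(-d^{1/3})\le r^{-2}$. So we can fix $Z$ for which at most $d_2n$ edges of $G_1$ are lost.

Let $X=B(v,\rho)$ be a ball in $G_2$, where we may assume that $v$ is not isolated. Let $\mathcal B$ be the family of cells joined to $K_v$ by a chain of at most $2\rho+1$ sound links. These cells are all sound. Put
\[
W:=\bigcup_{K\in\mathcal B}V^*(K),\qquad F:=\bigcup_{K\in\mathcal B}K[V^*(K)].
\]
For each edge $uw$ of $G_2$, the cells $K_u,K_w$ are at most two sound links apart. It follows that every edge of $G_2[X]$ is an edge of $F-Z$.

We claim that there is a set $U$ with $|U|\le d$ for which $F-(Z\cup U)$ has no subgraph of minimum degree at least $d_{19}$. Suppose not. Given $U$, let $J$ be such a subgraph, so that $R:=V(J)$ is a room. Some vertex has out-degree at least $d_{19}/2$ in $J$, and its out-edges lie in at most $r^{60}$ cells. So some $K'\in\mathcal B$ has $|R\cap A(K')|\ge d_{79}/2\ge d_{151}$.

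Any $K\in\mathcal B$ is joined to $K'$ by a chain of at most $4\rho+2$ sound links within $\mathcal B$. The set fixed for each of these links has at least $0.95d_{150}\ge d_{151}$ vertices in $Z$. Apply Lemma~\ref{lem:route}(ii) in each cell of the chain. We find that every vertex of $W$ reaches $R$ in $6(4\rho+3)\le r$ steps through $Z\cap W$. So Lemma~\ref{lem:embed}(ii), with every $W_j$ equal to $W$, gives a copy of $T$. This proves the claim.

The set $U$ from the claim satisfies (L1). By Lemma~\ref{lem:route}(i) it spoils every cell of $\mathcal B$, so $|\mathcal B|\le r^{39}$ by Lemma~\ref{lem:spoil}. The union of the sets $A(K)$ with $K\in\mathcal B$ covers $F$, which gives (L2).
\end{proof}

It remains to cut up a locally covered graph.

\begin{lemma}\label{lem:cut}
Every nonempty locally covered graph $H$ has a nonempty vertex set $X$, contained in a ball of radius $\rho$, with $\partial X\le10^8d_2|X|$.
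\end{lemma}
\begin{proof}
Suppose not. In particular $\delta(H)>10^8d_2$. Let $B(v,\rho/2)$ be a largest ball of radius $\rho/2$, and let $g$ be its order. Let $U$ and $W$ be the sets given by (L1) and (L2) for $B(v,\rho)$.

Let $I$ be the largest integer with $4^I\le\sqrt r$. For $0\le i\le I$ put $\rho_i:=\rho/(2\cdot4^i)$, so that
\[
\rho_i\ge\frac r{62\cdot4^i}\ge\frac{\sqrt r}{62}.
\]
The \emph{type} of $x\in B(v,\rho/2)$ is the largest $i\le I$ with $|U\cap B(x,\rho_i)|\le d/64^i$. It exists because $|U|\le d$. We first show that if $x$ has type $i$, then
\begin{equation}\label{eq:small}
|B(x,\rho_i/2)|\le g\cdot2^{-\min(\sqrt r/620,\ 100\cdot4^i)}.
\end{equation}

Write $B_t=B(x,t)$. For each even integer $t$ with $\rho_i/2+1\le t\le\rho_i-1$, put $D_t:=B_{t+1}\setminus B_{t-1}$ and $u_t:=|U\cap D_t|$. All edges leaving $B_t$ lie inside $D_t\subseteq B(v,\rho)$. So (L1) gives
\[
10^8d_2|B_{t-1}|\le\partial B_t\le(u_t+d_2)|D_t|,
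\]
and therefore
\[
\frac{|B_{t+1}|}{|B_{t-1}|}\ge1+\frac{10^8d_2}{u_t+d_2}.
\]
There are at least $\rho_i/5$ values of $t$, and the sets $D_t$ are disjoint subsets of $B(x,\rho_i)$. Hence at least $\rho_i/10$ of these values satisfy $u_t\le10d/(64^i\rho_i)\le620rd_2/16^i$. For each of them the ratio above is at least $1+z\ge2^z$, where
\[
z:=\min\Big(1,\frac{10^8\cdot16^i}{1240r}\Big).
\]
Multiplying the ratios gives $g\ge|B(x,\rho_i)|\ge2^{z\rho_i/10}|B(x,\rho_i/2)|$. Since $z\rho_i/10\ge\min(\sqrt r/620,\,100\cdot4^i)$, this proves~\eqref{eq:small}.

Let $P_i$ be a maximal set of vertices of type $i$ at pairwise distance greater than $\rho_i/2$. The balls of radius $\rho_i/2$ around $P_i$ contain all vertices of type $i$, and the balls of radius $\rho_i/4$ around $P_i$ are disjoint.

If $i<I$, then $\rho_i/4=\rho_{i+1}$. By the definition of type, each of these disjoint balls contains more than $d/64^{i+1}$ vertices of $U$. So $|P_i|\le64^{i+1}\le r^{3/2}$.

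For $i=I$ we use $W$ instead. Let $x\in P_I$. Either $N(x)\subseteq W$, or $x$ has a neighbour $y\notin W$ and then $N(y)\subseteq W$. In both cases $B(x,2)$ contains at least $d_2$ vertices of $W$. So $|P_I|\le|W|/d_2\le r^{42}$.

Finally, sum~\eqref{eq:small} over all the sets $P_i$, noting that for $i=I$ the minimum is $\sqrt r/620$. We get
\[
g\le g\Big((I+1)r^{42}2^{-\sqrt r/620}+\sum_{i\ge0}64^{i+1}2^{-100\cdot4^i}\Big)<g,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
If $r$ is below the absolute constant fixed in Section~\ref{sec:overview}, delete all edges and use Fact~\ref{fact:orient}. Otherwise start with $H=G_2$ from Lemma~\ref{lem:local}. While $H$ is nonempty, take $X$ from Lemma~\ref{lem:cut} and take $U$ from (L1) for a ball containing $X$. Delete the edges of $H$ leaving $X$ and the edges of $H[X]-U$. Then set $X$ aside and continue with $H-X$.

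Each step deletes at most $(10^8+1)d_2|X|$ edges, and the edges that remain at $X$ lie inside $X$ and are covered by $U$. So the final graph is $d$-covered, and at most $(10^8+4)d_2n$ edges were deleted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $r:=\lfloor(\log_\Delta d)/302\rfloor$. If $r=0$, delete all of the at most $d|G|$ edges. Otherwise $r\ge(\log_\Delta d)/604$, and a ball of radius $r$ in $T$ has at most $\Delta^{r+1}\le\Delta^{2r}\le d/\Delta^{300r}\le d/r^{300}$ vertices. Apply Theorem~\ref{thm:balls}.
\end{proof}

\section{Lower bounds and long cycles}
The conventions of Section~\ref{sec:overview} are not used here. Our examples for trees are blow-ups of subdivided cubic graphs of large girth.

\begin{lemma}\label{lem:lower}
Let $h,M$ be positive integers, and let $T$ be a tree with a ball of radius $h$ and order $s\ge5h$. Then there is a $T$-free graph $G$ with $e(G)\ge s|G|/(16h)$ which cannot be made $M$-covered by deleting fewer than $e(G)/(90h)$ edges.
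\end{lemma}
\begin{proof}
Take a cubic graph $F$ of girth greater than $2M+2$, which exists by~\cite{ES}, and let $q:=|F|$. Form $F'$ by replacing each edge with a path of length $2h+1$. Then $|F'|\le e(F')\le4.5qh$. A ball of radius $h$ in $F'$ contains at most one vertex of degree three, so it has at most $3h+1$ vertices.

Put $m:=\lfloor(s-1)/(3h+1)\rfloor\ge s/(16h)$. Form $G$ by replacing each vertex of $F'$ with an independent class of order $m$ and each edge with a complete bipartite graph. Balls of radius $h$ in $G$ have fewer than $s$ vertices, so $G$ is $T$-free. Also $e(G)=e(F')m^2\ge m|G|$.

Let $H$ be an $M$-covered spanning subgraph of $G$. Call an edge of $F'$ \emph{intact} if $H$ keeps more than $0.9m^2$ edges between its two classes. In that case more than $0.8m$ vertices in each class keep more than $m/2$ neighbours in the other. All these vertices lie in one component of $H$, and this component contains an edge between the two classes. Intact edges with a common end give the same component.

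A cycle of intact edges would therefore give a matching with more than $M$ edges in one component of $H$, which is impossible. So the edges of $F$ whose paths are entirely intact form a forest. Hence at least $q/2$ edges of $F'$ are not intact, and $e(G)-e(H)\ge qm^2/20\ge e(G)/(90h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $T$ consist of the first $d+1$ vertices, in breadth-first order, of the infinite rooted tree in which each vertex has $\Delta-1$ children. Its radius is at most $h:=\lceil\log_{\Delta-1}d\rceil\le3\log_\Delta d$, and $d\ge5h$. Lemma~\ref{lem:lower} with $s=d+1$ gives a graph from which at least $d|G|/(1440h^2)$ edges must be deleted.
\end{proof}

The same graph is a counterexample to the conclusion of Theorem~\ref{thm:P} whenever $\varepsilon<1/(90h)$. This justifies the range $d<\Delta^{1/(270\varepsilon)}$ stated in the introduction.

For cycles we use the Erd\H{o}s--Gallai theorem~\cite{EG}: for $\ell\ge3$, a graph $J$ with no cycle of length at least $\ell$ has at most $(\ell-1)|J|/2$ edges. We combine it with two classical devices. One is an exchange argument for a longest cycle. The other is the choice of a minimal set with few neighbours, as in proofs of Mader's theorem on highly connected subgraphs~\cite{M}.

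\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Put $k:=\lceil\sqrt d\rceil$. By induction on $|G|$, it suffices to find a nonempty set $X$ and a set $U$ with $|U|\le d$ such that
\[
\partial X+e(G[X]-U)\le3.5k|X|.
\]
Choose $X$ minimal among the nonempty sets whose external neighbourhood $S$ has order at most $2k$. Such sets exist, for example $V(G)$. Then $\partial X\le2k|X|$. Let $J:=G[X\cup S]$. Let $O$ be a longest cycle in $J$ and put $U:=V(O)$, with $U=\emptyset$ if $J$ has no cycle. By the Erd\H{o}s--Gallai theorem we are done unless $J-U$ contains a cycle $O'$ of length at least $3k$. In that case also $|O|\ge3k$.

Suppose $J$ has $k$ disjoint paths from $O$ to $O'$, with interiors avoiding both cycles. Two of them have their ends on $O$ joined by an arc of length at most $d/k\le k$. Replace this arc by the two paths and the longer arc of $O'$ between their other ends. This gives a cycle longer than $O$, a contradiction.

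By Menger's theorem, there is therefore a partition $V(J)=P\cup Y\cup P'$ with $|Y|<k$, no edges between $P$ and $P'$, $V(O)\subseteq P\cup Y$ and $V(O')\subseteq P'\cup Y$. As $|S\cup Y|<3k$, both $P$ and $P'$ meet $X$. One of them contains at most $k$ vertices of $S$. Its intersection with $X$ is a nonempty proper subset of $X$ with at most $2k$ external neighbours. This contradicts the choice of $X$ and proves the upper bound.

For the lower bound put $t:=\lfloor\sqrt d\rfloor-1$. Let $G$ consist of $q$ disjoint copies of $K_t$ and $t$ further vertices, called hubs, joined to all of these cliques. A path in $G$ has at most $t+(t+1)t<d$ vertices.

In an $M$-covered spanning subgraph, the components containing hubs have a common cover of order at most $tM$. At least $q-tM$ cliques avoid this cover. A vertex of such a clique has lost either all $t$ edges to the hubs or all $t-1$ edges in its clique. So at least $(q-tM)t(t-1)/2$ edges were deleted. For large $q$ this exceeds $\sqrt d\,|G|/5$.
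\end{proof}

\section{Concluding remarks}
\subsubsection*{Individual trees}
Theorems~\ref{thm:main} and~\ref{thm:cycles} give the order of the error term for the worst tree of each size and maximum degree. They do not give it for every individual tree. For a $d$-edge tree $T$, let $f(T)$ be the least $x$ such that every $T$-free graph $G$ can be made $d$-covered by deleting at most $x|G|$ edges. Let $\beta$ be the maximum of $|B(v,h)|/h^2$ over all $v\in V(T)$ and all integers $h\ge1$. When $5\le\beta\le d$, Lemma~\ref{lem:lower} and Theorem~\ref{thm:balls} with $r=\lfloor(d/\beta)^{1/302}\rfloor$ give
\[
\beta/1440\le f(T)\le4C'd\,(\beta/d)^{1/151}.
\]
Paths have $\beta\le3$ and $f(T)=\Theta(\sqrt d)$, so $\beta$ alone does not determine the order of $f(T)$. We know of no obstructions besides the two used in this paper.

\begin{problem}
Is $f(T)=O(\beta+\sqrt d)$ for every $d$-edge tree $T$?
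\end{problem}

\subsubsection*{Constants}
The constant $C$ in Theorem~\ref{thm:main} is very large. For cycles the two constants are within a factor of $35$, and it would be interesting to find the asymptotically best one.

\section{Appendix: tree embedding}
We return to the conventions of Section~\ref{sec:overview} and prove Lemma~\ref{lem:embed}. Root $T$ arbitrarily, and let $S\subseteq V(T)$ contain the root. Delete all edges from vertices of $S$ to their children. The resulting components, other than the root itself, are called \emph{pieces}. Each piece \emph{hangs from} the parent of its top vertex, which lies in $S$. The following splitting is standard.

\begin{fact}\label{fact:pieces}
For $2\le\theta\le d$, we can choose $S$ with $|S|\le3d/\theta$ so that all pieces have order at most $\theta$.
\end{fact}
\begin{proof}
While the component of the root has more than $\theta$ vertices, take a lowest vertex whose subtree in this component has more than $\theta$ vertices. Add it to $S$ and detach the subtrees of its children. Each step detaches more than $\theta-1$ vertices. Finally add the root to $S$. Then $|S|\le1+d/(\theta-1)\le3d/\theta$.
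\end{proof}

In both parts of the lemma we embed the root first and then the pieces one at a time. We always choose a piece that hangs from a vertex which is already embedded.

\begin{proof}[Proof of Lemma~\ref{lem:embed}(i)]
Passing to a subgraph, assume that $\delta(F)\ge d_2$. Apply Fact~\ref{fact:pieces} with $\theta=d_2/4$, and put $\sigma:=\lceil d_5\rceil$. Then $|S|\sigma\le24d_3\le d_2/4$. Whenever we embed $s\in S$, we reserve a set $Z_s$ of $\sigma$ neighbours of its image that are neither used nor reserved. Only the children of $s$ will be embedded in $Z_s$. This is clearly possible for the root.

Let $Q$ be the next piece, hanging from $s$. Let $D$ initially be the set of used or reserved vertices, so $|D|\le2d$. Repeatedly add to $D$ a vertex with more than $d_2/2$ neighbours in $D$. This stops before $d$ vertices have been added, since otherwise at most $3d$ vertices would span at least $d\cdot d_2/2\ge d^2/r^8$ edges. Now $|D|\le3d$ and $\delta(F-D)\ge d_2/2$.

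Fewer than $\sigma/2$ vertices of $Z_s$ have more than $d_2/2$ neighbours in $D$. Otherwise $D$, which contains $Z_s$, would span at least $\sigma d_2/8\ge d^2/r^8$ edges. As $\sigma/2>\Delta(T)$, some unused $w\in Z_s$ has at least $d_2/2$ neighbours outside $D$.

Attach $\sigma$ new leaves to each vertex of $S\cap Q$. The resulting tree has at most $d_2/2$ vertices. Embed it greedily, with the top vertex of $Q$ at $w$ and all other vertices outside $D$. The images of the new leaves form the new reserved sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}(ii)]
Apply Fact~\ref{fact:pieces} with $\theta=d_{19}$, so that $|S|\le N$. Call a vertex of $T$ \emph{near} if it is within distance $r$ of $S$. There are at most $Nd_{300}<d_{240}$ near vertices. We maintain two properties. Only near vertices are embedded in $Z$, and a vertex with exactly $j$ proper ancestors in $S$ is embedded in $W_j$. Embed the root anywhere in $W_0$.

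Let $Q$ be the next piece, hanging from $s$. Suppose $s$ has $j$ proper ancestors in $S$. Then $j<N$, and each vertex of $Q$ has $j+1$ proper ancestors in $S$. Let $U$ be the set of used vertices, so $|U|\le d$. By assumption, the image of $s$ reaches a room $R\subseteq W_{j+1}\setminus(Z\cup U)$ in $r$ steps through $Z\cap W_{j+1}$.

Call an embedded vertex of $Q\cup\{s\}$ \emph{travelling} if its image is not in $R$. We first embed the children in $Q$ of travelling vertices. We maintain that a travelling vertex at distance $i$ from $s$ has $i<r$, and that its image $w$ reaches $R$ in $r-i$ steps. Such a $w$ has at least $d_{240}$ neighbours in $R$, or else at least $d_{240}$ neighbours in $Z\cap W_{j+1}$ which reach $R$ in $r-i-1\ge1$ steps. At this stage every used vertex of $Z\cup R$ is the image of a near vertex. So one of these neighbours is unused, and we embed the next child there. That child is itself near.

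When no travelling vertex has an unembedded child in $Q$, each remaining vertex of $Q$ descends from a vertex of $Q$ embedded in $R$. Since $R\cap U=\emptyset$ and $|Q|\le d_{19}\le\delta(G[R])$, we can finish embedding $Q$ greedily inside $R$. Both properties are preserved, so the process embeds all of $T$.
\end{proof}

\end{document}
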